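# Charmless Baryonic $B$ Decays in the Heavy-Quark Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the charmless decays $\bar B\to\mathcal B_1\bar{\mathcal B}_2$ in QCD at leading power in $\Lambda/m_b$. At order $\alpha_s$ the amplitude is a convolution of the baryon distribution amplitude, a $B\to$ antibaryon form factor and a hard kernel. We obtain the kernel in closed form for all ten four-quark operators. The tree amplitude is proportional to $c_1-c_2$ and obeys the $\Delta I=1/2$ rule. The combination $c_1+c_2$, on which the current large-$m_B$ relations rest, first appears at order $\alpha_s^2$. We also calculate spectator scattering at that order. It is finite for $(V-A)(V-A)$ operators, but for $(V-A)(V+A)$ operators it has an endpoint divergence at leading power. Finally, an inclusive sum rule bounds the form factor without a hadron model. With lattice distribution amplitudes, the lowest-order branching ratios are at most about $4\times10^{-10}$ for $\bar B^0\to p\bar p$ and $1.4\times10^{-8}$ for $B^-\to\Lambda\bar p$, well below the measured values.

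## I. INTRODUCTION

Two charmless two-body baryonic $B$ decays have now been observed. LHCb finds [1,2]

$$
{\rm Br}(\bar B^0\to p\bar p)=(1.27\pm0.14)\times10^{-8},\qquad
{\rm Br}(B^-\to\Lambda\bar p)=(1.24\pm0.18)\times10^{-7}. \tag{1.1}
$$

Early predictions came from pole models [3,4], sum rules [5] and diquark models [6]. Cheng and Yang [4] combined the pole model with bag wave functions in a systematic survey. They found two-body branching ratios generally below $10^{-6}$ and a tree amplitude proportional to $c_1-c_2$. They also asked for a perturbative QCD treatment, which would remove the unknown off-shell couplings of their model.

The most complete present description is Chua's [7,8]. It reduces the topological amplitudes by relations proposed for large $m_B$ and fits the remaining constants to the data. Its tree amplitude is proportional to $c_1+c_2$. This follows Cheng and Chua [9], who showed that half of the internal $W$-emission diagrams cancel for symmetric wave functions and concluded that $c_1-c_2$ is incorrect. Other work uses annihilation form factors [10] or quark-pair-creation models [11]. The charmful decay $\bar B^0\to\Lambda_c\bar p$ has been calculated with $k_T$ factorization [12]. To our knowledge, the heavy-quark limit of the charmless amplitudes has not been calculated, although its mesonic counterpart is long established [13,14].

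In this paper we carry out that calculation. The main result is Eq. (3.9), which is the complete leading-power amplitude at order $\alpha_s$. It decides between $c_1-c_2$ and $c_1+c_2$ and replaces the large-$m_B$ relations of [7,8]. We assume the standard momentum regions of soft-collinear effective theory and work at fixed order. We do not claim factorization to all orders, and we show that the mesonic form of factorization fails at the next one.

Section II fixes the Hamiltonian. Section III derives the two-body amplitudes, bounds them and compares them with earlier work. Section IV treats the ratio of two-body to three-body rates, and Sec. V concludes. The appendices contain the baryon wave functions and the spectator diagrams.

## II. HAMILTONIAN

We use the operator basis of [4] for $b\to q_1$, where $q_1=d$ or $s$. Put $\lambda_u=V_{ub}V_{uq_1}^*$ and $\lambda_t=V_{tb}V_{tq_1}^*$. After a Fierz transformation of $O_1$ and $O_2$, every four-quark term has the form

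$$
\frac{G_F}{\sqrt2}(\bar q_{1\alpha}b_\beta)_{V-A}(\bar q_\gamma q_\delta)_{V\mp A}
\left(C\,\delta_{\alpha\beta}\delta_{\gamma\delta}+C'\,\delta_{\alpha\delta}\delta_{\gamma\beta}\right). \tag{2.1}
$$

We call the upper sign type $L$ and the lower sign type $R$. The coefficients are

$$
\begin{aligned}
C^L_q&=\lambda_uc_2\delta_{qu}-\lambda_t(c_3+\tfrac32e_qc_9), &
C'^L_q&=\lambda_uc_1\delta_{qu}-\lambda_t(c_4+\tfrac32e_qc_{10}),\\
C^R_q&=-\lambda_t(c_5+\tfrac32e_qc_7), &
C'^R_q&=-\lambda_t(c_6+\tfrac32e_qc_8),
\end{aligned} \tag{2.2}
$$

and we define $a^{L,R}_q=C'^{L,R}_q-C^{L,R}_q$. Quark loops and the chromomagnetic operator need four powers of $g$ to produce the five energetic partons required below, so they begin at order $\alpha_s^2$.

For numerical work we take the coefficients quoted in [4]:

$$
c_1=1.082,\quad c_2=-0.185,\quad c_3-c_4=0.049,\quad c_5-c_6=0.050,\quad c_9-c_{10}=-0.012 .
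$$

We neglect $c_7$ and $c_8$ in the numbers and in the flavor relations.

## III. CHARMLESS TWO-BODY BARYONIC DECAYS

Write $m=m_b\simeq m_B$. The baryon and antibaryon have light-like momenta $P$ and $Q$ along $+z$ and $-z$, with $2P\cdot Q=m^2$. We use $\bar x=1-x$ and $[dx]=dx_1dx_2dx_3\,\delta(1-\sum x_i)$.

### A. Power counting

Removing the hard scale leaves operators that contain the heavy-quark field and one group of energetic fields for each direction. An operator of dimension $d$ has a coefficient of order $m^{6-d}$. We estimate its matrix element by the method of Beneke and Feldmann [15].

Consider a group with $n$ quark or antiquark fields and $t$ transverse gluon fields or derivatives. Match it onto the three collinear quark fields of the hadron, $k$ soft quark fields, and $\delta$ further transverse fields, derivatives or masses. Up to logarithms the coefficient is $E^{-i}\omega^{-j}$ with integer $i,j$, where $E\sim m$ is a collinear energy and $\omega\sim\Lambda$ is a soft light-cone momentum. Dimensional analysis and boost invariance require

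$$
\tfrac32n+t=\tfrac92+\tfrac32k+\delta-i-j,\qquad
\tfrac12n=\tfrac32-\tfrac12k-i+j . \tag{3.1}
$$

Here each soft field has its most favorable spinor projection. The other projection has the same effect on $i$ as one unit of $\delta$.

It follows that $i=3-n+(k+\delta-t)/2$, so $k+t+\delta$ is even. The three collinear fields give $E^{3/2}$. Together with its share $m^{-3n/2-t}$ of the hard coefficient, the group therefore scales as $m^{-(3+n+k+t+\delta)/2}$. The rest of the coefficient gives $m^{9/2}$ and the $B$ state gives $m^{1/2}$. Hence

$$
\mathcal A\sim m^{\,2-\frac12\sum(n+k+t+\delta)}, \tag{3.2}
$$

where the sum runs over the two groups.

Baryon number requires $n+k\ge3$ in each group. The spectator makes the total number of soft quark fields odd, so $\sum(t+\delta)\ge1$. The leading power is thus

$$
\mathcal A\sim m^{-3/2}. \tag{3.3}
$$

A soft quark at the hard vertex allows $\sum(t+\delta)=0$ but costs $m^{-3/2}$. Weak annihilation and $W$ exchange are therefore of order $m^{-5/2}$. For two mesons the same argument gives the known scaling $m^{1/2}$ [13].

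Let $k_1$ and $k_2$ refer to the baryon and antibaryon. The configurations that reach Eq. (3.3) are the following.

1. $(k_1,k_2)=(0,1)$, with $\delta=1$ in the antibaryon group. One hard gluon creates a quark pair, and the spectator is absorbed in a form factor. As in [13], we count this soft overlap as order $\alpha_s^0$, so the term is of order $\alpha_s$.
2. $(k_1,k_2)=(0,1)$, with $t=1$ in the antibaryon group. A further gluon is exchanged with the spectator, so the term is of order $\alpha_s^2$.
3. $(k_1,k_2)=(1,2)$ or $(2,3)$. Soft pairs are shared between the hadrons, and one group has $k=2$, $t=\delta=0$.

The group singled out in the third class also occurs in the $\Lambda_b\to\Lambda$ form factor. Its leading-power term starts with two gluon exchanges [16], while its soft overlap is smaller by one power of $E$ [17]. The third class thus begins at order $\alpha_s^2$, and only the first contributes at order $\alpha_s$.

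### B. The amplitude at order $\alpha_s$

The hard process is $b\to q_1q_2q_3\,\bar q_2\bar q_3$. The quarks have momenta $x_iP$. The antiquarks, labeled $\bar2$ and $\bar3$, have momenta $y_2Q=yQ$ and $y_3Q=\bar yQ$.

The quark $q_1$ has helicity $-\frac12$. By chirality conservation each pair carries $J_z=\pm1$. Since the $b$ quark has $J_z=\pm\frac12$, the two pairs must have opposite $J_z$. We label them so that $q_2$ has negative helicity and $q_3$ positive helicity. Both hadrons then have helicity $-\frac12$, a selection rule known from [7,18]. There is a single amplitude, and $\Gamma=p_c|\mathcal A|^2/(8\pi m_B^2)$, where $p_c$ is the c.m. momentum.

Set $m=1$ and choose spinors with $\langle PQ\rangle=[QP]=1$. Define the transverse vectors and $b$ spinors

$$
\not e=|P]\langle Q|+|Q\rangle[P|,\quad
\not{\bar e}=|Q]\langle P|+|P\rangle[Q|,\quad
u_-=|P]+|Q\rangle,\quad u_+=|Q]-|P\rangle .
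$$

The left-handed projector keeps the square kets. The currents of pairs 2 and 3 are $\langle P|\gamma^\mu|Q]=2\bar e^\mu$ and $[P|\gamma^\mu|Q\rangle=2e^\mu$. In Feynman gauge they correspond to the gluon fields

$$
\frac{2g\,\bar e\,T^c}{x_2y_2}\qquad\text{and}\qquad\frac{2g\,e\,T^c}{x_3y_3}. \tag{3.4}
$$

Apart from $g$, inserting a field $A$ gives $-\not A\not k/k^2$ on an outgoing quark, $\not k\not A/k^2$ on an outgoing antiquark, and $-(\not k+1)\not A/(k^2-1)$ on the $b$ quark. Let $xP+yQ$ be the propagator momentum for a light line, or the emitted momentum for the $b$ line. With $\Delta(x,y)=1-\bar x\bar y$, the insertions act as follows:

$$
\begin{aligned}
e:&\quad \langle P|\to\frac{\langle Q|}{x},\quad [Q|\to\frac{[P|}{y},\quad |Q]\to-\frac{|P]}{y},\quad |P\rangle\to-\frac{|Q\rangle}{x},\quad u_+\to\frac{x|P]-y|Q\rangle}{\Delta(x,y)},\\
\bar e:&\quad [P|\to\frac{[Q|}{x},\quad \langle Q|\to\frac{\langle P|}{y},\quad |Q\rangle\to-\frac{|P\rangle}{y},\quad |P]\to-\frac{|Q]}{x},\quad u_-\to\frac{y|Q]+x|P\rangle}{\Delta(x,y)}.
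\end{aligned} \tag{3.5}
$$

Each vector annihilates the five spinors listed for the other. At this order the $b$ spinor is $u_-$.

**Type $L$.** The weak vertex is $2\langle12\rangle[\bar2\,b]$, and the gluon creates pair 3. Since $\langle PP\rangle=0$, the gluon must attach to quark 1 or quark 2. By Eq. (3.5), these diagrams give $-1/\bar x_2$ and $+1/\bar x_1$. Thus

$$
K_L=\frac1{x_3\bar y}\left(\frac1{\bar x_1}-\frac1{\bar x_2}\right). \tag{3.6}
$$

**Type $R$.** The vertex is $2\langle1\bar3\rangle[3\,b]$, and the gluon creates pair 2. Attachment to quark 1 vanishes, and attachment to $\bar3$ gives $\langle PP\rangle=0$. Quark 3 gives $1/\bar x_1$, and the $b$ quark gives $-y/\Delta(x_2,y)$. Thus

$$
K_R=\frac1{x_2y}\left(\frac1{\bar x_1}-\frac{y}{x_2+y-x_2y}\right). \tag{3.7}
$$

**Color.** In every diagram the gluon joins two color lines that end in the baryon. On the antisymmetric color state this gives $-\frac23$. The crossed structure in Eq. (2.1) permutes two lines and gives a further sign. The common factor is therefore $-\frac23(C-C')=\frac23a$.

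**Hadronic matrix elements.** Expand the energetic fields in the spinors of $P$ and $Q$, and the heavy field in $u_\pm$. Call the coefficients $\chi$, $\tilde\chi$ and $h_\pm$, where $\tilde\chi$ creates an antiquark. With Wilson lines understood, define

$$
\begin{aligned}
\Phi^{\mathcal B_1}_{q_1q_2;q_3}(x)&=4\langle\mathcal B_1|\epsilon_{\alpha\beta\gamma}\,\chi^{\dagger\alpha}_{q_1\downarrow}(x_1)\chi^{\dagger\beta}_{q_2\downarrow}(x_2)\chi^{\dagger\gamma}_{q_3\uparrow}(x_3)|0\rangle,\\
\zeta^{\mathcal B_2}_{q_3r;q_2}(y)&=\langle\bar{\mathcal B}_2|\epsilon_{\alpha\beta\gamma}\,h_-^\alpha\,\tilde\chi^\beta_{q_2\uparrow}(y)\tilde\chi^\gamma_{q_3\downarrow}(\bar y)|\bar B_r\rangle ,
\end{aligned} \tag{3.8}
$$

where $r$ is the spectator flavor. The function $\Phi$ is the leading-twist distribution amplitude, normalized so that $\int[dx]\,\Phi^p_{ud;u}=f_N$. The form factor $\zeta$ has the dimension of mass.

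We now multiply the factors: 4 from the chiral projectors, 2 from the vertex, $2g^2$ from the gluon, $\frac23a$ from color, and $\frac1{24}$ from the baryon projector. Up to an overall phase, the result is

$$
\boxed{\;
\mathcal A_{\rm I}=\mathcal N\sum_{q_2,q_3}\int[dx]\int_0^1dy\;
\Phi^{\mathcal B_1}_{q_1q_2;q_3}(x)\left[a^L_{q_2}K_L+a^R_{q_3}K_R\right]\zeta^{\mathcal B_2}_{q_3r;q_2}(y),
\qquad \mathcal N=\frac{G_F}{\sqrt2}\frac{16\pi\alpha_s}{9}\;} \tag{3.9}
$$

The $x$ integrals converge because $\Phi\propto x_1x_2x_3$ at the boundary. The $y$ integral involves at most the first inverse moments of $\zeta$. In its endpoint regions a second antiquark is soft. By Sec. III.A these regions are power suppressed unless two further gluons are exchanged, so they do not affect Eq. (3.9).

Appendix A decomposes the octet matrix elements into components $S$ and $A$, which are symmetric and antisymmetric in the first two flavor indices. The decuplet has one component, $D$. Define

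$$
L_Y=\int\Phi_AK_L\,\zeta_Y,\qquad (XY)=\int\Phi_XK_R\,\zeta_Y .
$$

Without electroweak penguins, Eq. (3.9) becomes

$$
\mathcal A_{\rm I}=\mathcal N\left\{\lambda_u(c_1-c_2)\,\mathsf T+\lambda_t\left[(c_5-c_6)\,\mathsf P+(c_3-c_4)\,\mathsf P_L\right]\right\}. \tag{3.10}
$$

Table I lists $\mathsf T$ and $\mathsf P$. To obtain $\mathsf P_L$ from $\mathsf P$, replace $(AY)$ by $L_Y$ and drop the other terms.

**Table I.** Order-$\alpha_s$ amplitudes in the SU(3) limit for the two-body modes of [4] and for $B^-\to\Delta^0\bar p$. A prefactor multiplies the decay amplitude.

| Mode | $\mathsf T$ | $\mathsf P$ |
|---|---|---|
| $\bar B^0\to p\bar p,\ \Sigma^+\bar p$ | $-L_S-L_A$ | $(SS)+(SA)-(AS)-(AA)$ |
| $\bar B^0\to n\bar n$ | $-2L_S$ | $-4(SS)+2(SA)-2(AS)$ |
| $B^-\to n\bar p$ | $L_S-L_A$ | $5(SS)-(SA)+(AS)-(AA)$ |
| $\bar B^0\to\Lambda\bar\Lambda$ | $-L_S-\frac13L_A$ | $(SA)-(AS)-\frac23(AA)$ |
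| $B^-\to p\bar\Delta^{--},\ \Sigma^+\bar\Delta^{--}$ | $-L_D$ | $(SD)-(AD)$ |
| $\sqrt3\,(\bar B^0\to p\bar\Delta^-,\ \Sigma^+\bar\Delta^-)$ | $-L_D$ | $(SD)-(AD)$ |
| $-\sqrt3\,(B^-\to n\bar\Delta^-,\ \bar B^0\to n\bar\Delta^0)$ | $-L_D$ | $(SD)-(AD)$ |
| $-\sqrt3\,(B^-\to\Delta^0\bar p)$ | $0$ | $(DS)+(DA)$ |
| $\sqrt6\,(B^-\to\Lambda\bar p)$ | $L_S-L_A$ | $9(SS)-3(SA)+3(AS)-(AA)$ |
| $-\sqrt6\,(\bar B^0\to\Lambda\bar n)$ | $2L_S$ | $9(SS)-3(SA)+3(AS)-(AA)$ |
| $-\sqrt2\,(B^-\to\Sigma^0\bar p)$ | $L_S-L_A$ | $(SS)+(SA)-(AS)-(AA)$ |
| $\sqrt3\,(B^-\to\Sigma^-\bar\Delta^0)$ | $0$ | $(SD)-(AD)$ |

### C. Spectator scattering

We next give the second class of Sec. III.A. The spectator ends with momentum $y_1Q$, so now $y_1+y_2+y_3=1$. Appendix B derives

$$
\mathcal A_{\rm II}=\frac{G_F}{\sqrt2}\frac{4\pi^2\alpha_s^2}{81}\frac{f_B}{m\lambda_B}
\sum_{q_2,q_3}\int[dx][dy]\;\Phi^{\mathcal B_1}_{q_1q_2;q_3}(x)\,
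\Phi^{\mathcal B_2}_{q_3r;q_2}(y_3,y_1,y_2)\,\frac{H_L+H_R}{y_1}. \tag{3.11}
$$

Here $1/\lambda_B$ is the first inverse moment of the $B$ distribution amplitude, and a conventional phase has been absorbed in the states. With $C_-=C-C'$ and $\Delta'=1-\bar x_2y_3$, the kernels are

$$
\begin{aligned}
H_L=\frac1{x_3y_3}\bigg\{&\frac{4C_-}{\bar y_3}\Big(\frac1{\bar x_1}-\frac1{\bar x_2}\Big)
+\frac1{\bar y_1}\Big(\frac{8C+4C'}{x_1}+\frac{4C+8C'}{x_2}\Big)\\
&+\frac{x_3}{\Delta(x_3,y_3)}\Big(\frac{4C'-C}{x_1}+\frac{4C-C'}{x_2}\Big)\bigg\},
\end{aligned} \tag{3.12}
$$

$$
\begin{aligned}
H_R={}&\frac1{x_2y_2}\bigg\{\frac{4C'-C}{x_1\bar y_3}-\frac{4C+8C'}{\bar x_1\bar y_3}
-\frac{4C_-}{x_2\bar y_1}-\frac{8C_-}{\Delta'}+\frac{8C+4C'}{x_1\bar y_1}\bigg\}\\
&+\frac{C_-}{x_2^2\bar y_3^2}\bigg[8-\frac{x_2y_3(y_2+9y_1)}{y_2\Delta'}\bigg].
\end{aligned} \tag{3.13}
$$

The coefficients in $H_L$ are $C^L_{q_2},C'^L_{q_2}$, and those in $H_R$ are $C^R_{q_3},C'^R_{q_3}$.

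### D. Tree-dominated two-body decays

The kernel $K_L$ is odd under $x_1\leftrightarrow x_2$. Since $\Phi_{q_1q_2;q_3}$ is even under the simultaneous exchange of these two flavors and momenta, only its flavor-antisymmetric part contributes. In $b\to u\bar ud$, the $ud$ pair from the weak vertex therefore enters the baryon with isospin zero.

This has two consequences that require only isospin. First, the tree amplitude vanishes if $\mathcal B_1$ is a $\Delta$ or a $\Sigma^0$. In particular it contributes to $B^-\to p\bar\Delta^{--}$ but not to $B^-\to\Delta^0\bar p$. Second, the amplitudes obey the $\Delta I=1/2$ rule:

$$
\begin{gathered}
\mathcal A(p\bar p)-\mathcal A(n\bar n)=\mathcal A(n\bar p),\\
\Gamma(p\bar\Delta^{--})=3\Gamma(p\bar\Delta^-)=3\Gamma(n\bar\Delta^-)=3\Gamma(n\bar\Delta^0).
\end{gathered} \tag{3.14}
$$

The operators $O_{3\text{–}6}$ respect these relations. So do $O_{9,10}$, because their $dd$ term is flavor symmetric and drops out. With SU(3) symmetry, Table I also gives

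$$
3\,\mathsf T(\Lambda\bar\Lambda)=\mathsf T(p\bar p)+\mathsf T(n\bar n). \tag{3.15}
$$

The spectator term is finite, because $x_1x_2x_3\,y_2y_3H_L$ is bounded. It contains $c_1+c_2$. For $\bar B^0\to p\bar p$ with the asymptotic amplitudes $120f_Nx_1x_2x_3$, the tree part of the integral in Eq. (3.11) is $\lambda_u(c_1+c_2)f_N^2\,I$. Expanding $1/\Delta$ in a geometric series gives

$$
I=7200+10800\sum_{k\ge3}\frac1{k^2(k+1)}=1800\pi^2-9900\simeq7865 . \tag{3.16}
$$

Take $\alpha_s=0.3$, $f_B=0.19$ GeV, $\lambda_B=0.35$ GeV, $|\lambda_u|=3.6\times10^{-3}$ and $f_N$ from Appendix A. This gives $1.2\times10^{-11}$ GeV, about 1% of the amplitude $1.25\times10^{-9}$ GeV implied by Eq. (1.1).

### E. Penguin-dominated two-body decays

Unlike $K_L$, the kernel $K_R$ survives for symmetric distribution amplitudes. The operators $O_{5,6}$ thus contribute at leading power, with neither a chiral-mass factor nor a factor from the asymmetry of the wave function. They are the only QCD penguin operators that produce a decuplet $\mathcal B_1$ at order $\alpha_s$. Both kernels are real, so there is no hard-scattering phase at this order.

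Spectator scattering behaves differently from the tree case. For $x_2\to0$,

$$
H_R\to\frac{4C_-}{x_2^2}\left(\frac2{\bar y_3^2}-\frac1{y_2\bar y_1}\right). \tag{3.17}
$$

All other terms are integrable. The coefficient does not vanish on integration over $y$. For the asymptotic amplitude,

$$
\int[dy]\,\frac{120\,y_1y_2y_3}{y_1}\left(\frac2{\bar y_3^2}-\frac1{y_2\bar y_1}\right)=60-30=30 . \tag{3.18}
$$

Since $\Phi\propto x_2$, Eq. (3.11) diverges logarithmically at leading twist. The divergence multiplies $c_5-c_6$ and $c_7-c_8$.

The region $x_2\to0$ is the configuration $(k_1,k_2)=(1,2)$ of Sec. III.A. There the weak vertex alone sends two quarks along $P$ and one antiquark along $Q$. Its spinor factor is $\langle PQ\rangle[PQ]\ne0$ for type $R$, but $\langle PP\rangle=0$ for type $L$. This explains why only type $R$ diverges.

The two-term formula that holds for meson pairs therefore needs a third, soft-pair term for $O_{5\text{–}8}$ at order $\alpha_s^2$. That term is the analogue of soft rescattering in the nucleon form factor [19]. Indeed, the bracket in Eq. (3.17) is the combination found in the Lepage–Brodsky kernel [20] when two spectator momenta become soft, one faster than the other.

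### F. Upper bounds

The form factor can be bounded by an inclusive sum, an idea used for semileptonic decays in [21]. Let $O_w$ be the operator defining $\zeta$ in Eq. (3.8), integrated over $y$ with a weight $w(y)$. For $p=Q+(s/m^2)P$, define

$$
\rho(s)=\sum_X(2\pi)^4\delta^4(p_X-p)\,|\langle X|O_w|\bar B\rangle|^2
\;\ge\;2\pi\delta(s-m_2^2)\Big|\int dy\,w\zeta\Big|^2 , \tag{3.19}
$$

where $m_2$ is the antibaryon mass.

For $M^2\sim m\Lambda\gg\Lambda^2$, the integral of $\rho$ against $e^{-s/M^2}$ is calculable in the same way as the endpoint spectrum of $B\to X_s\gamma$ [22]. At lowest order, two free antiquarks are convolved with the $b$-quark shape function $F(\omega)$. This function is nonnegative, has support at $\omega\ge0$ and has unit integral.

The two-body phase space is $dy/8\pi$, and the two fields supply $y\bar y$. The color sum gives 2 and the $b$ spin gives $\frac12$. The antiquarks have different helicities, so there is no exchange term. Under the integral we may therefore replace

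$$
\rho(s)\to\frac1{8\pi}\int dy\,y\bar y\,|w|^2\int d\omega\,F(\omega)\,\theta(s-m\omega).
$$

The last integral is at most one and vanishes for $s<0$. Hence

$$
\Big|\int dy\,w\zeta\Big|^2\le\frac{M^2e^{m_2^2/M^2}}{16\pi^2}\int dy\,y\bar y\,|w|^2 , \tag{3.20}
$$

up to relative corrections of order $\alpha_s(M)$ and $\Lambda^2/M^2$.

We restrict the integral to $\epsilon<y<1-\epsilon$ with $\epsilon\sim\Lambda/m$, since the omitted regions are power corrections. For $|w|\le1/y$ or $|w|\le1/\bar y$, Eq. (3.20) gives

$$
\Big|\int dy\,w\zeta\Big|\le Z=\frac{M}{4\pi}\,e^{m_2^2/2M^2}\left(\ln\frac{1-\epsilon}{\epsilon}-1+2\epsilon\right)^{1/2}. \tag{3.21}
$$

With $M^2=3\ {\rm GeV}^2$ and $\epsilon=0.05$, we find $Z=0.23$ GeV for $\bar p$ and $0.25$ GeV for $\bar\Delta$.

Since $\Delta(x_2,y)\ge y$, we have $0\le K_R\le1/(\bar x_1x_2y)$. The distribution amplitudes multiplying it have a fixed sign in the approximation of Appendix A. Equations (3.9), (A3) and the triangle inequality then give

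$$
\begin{aligned}
|\mathcal A_{\rm I}(p\bar p)|,\ |\mathcal A_{\rm I}(p\bar\Delta^{--})|&\le\mathcal NZ\left[70\varphi_{10}^N|a_u^L|+(10f_N-70\varphi_{10}^N)|a^R|\right],\\
|\mathcal A_{\rm I}(\Lambda\bar p)|&\le\frac{\mathcal NZ}{\sqrt6}\left[70\varphi_{10}^\Lambda\left(|a_u^L|+|a_d^L|\right)+2(30f_\Lambda+70\varphi_{10}^\Lambda)|a^R|\right].
\end{aligned} \tag{3.22}
$$

We use $(|\lambda_u|,|\lambda_t|)=(3.6,\,8.6)\times10^{-3}$ for $b\to d$ and $(0.83,\,41)\times10^{-3}$ for $b\to s$, adding the two CKM terms in magnitude. The right-hand sides become $\mathcal NZ$ times $7.2\times10^{-5}$ and $4.0\times10^{-4}\ {\rm GeV}^2$, respectively. Table II shows the resulting branching ratios.

**Table II.** Bounds on the branching ratios given by Eq. (3.9) for $\alpha_s=0.3$. They scale as $\alpha_s^2$. A dagger denotes the parity-conserving part only.

| Mode | Pole model [4] | This work, lowest order | Experiment |
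|---|---|---|---|
| $\bar B^0\to p\bar p$ | $1.1\times10^{-7\,\dagger}$ | $\lesssim4\times10^{-10}$ | $1.27\times10^{-8}$ [1] |
| $B^-\to p\bar\Delta^{--}$ | $1.4\times10^{-6}$ | $\lesssim5\times10^{-10}$ | $<1.4\times10^{-7}$ [23] |
| $B^-\to\Lambda\bar p$ | $2.2\times10^{-7\,\dagger}$ | $\lesssim1.4\times10^{-8}$ | $1.24\times10^{-7}$ [2] |

These bounds let a single antibaryon saturate the inclusive sum. Even so, they lie below the two measured rates by factors of about 30 and 9. They remain below the data for $\alpha_s=0.5$.

### G. Comparison with other models

The factor $c_1-c_2$ and the relations (3.14) were found in the pole model [3,4]. Equation (3.9) shows that they hold in QCD at lowest order, with no assumption about intermediate states. The flavor-antisymmetric quark pair is also the central assumption of the diquark model [6].

The parity assignments of the pole model do not survive. There $n\bar p$ and $N\bar\Delta$ are purely parity conserving, whereas a single helicity amplitude implies equal parity-conserving and parity-violating rates. The corresponding prediction $|\alpha_B|=1$ for the decay asymmetry of $B^+\to p\bar\Lambda$ is consistent with the measured $0.87^{+0.26}_{-0.29}\pm0.09$ [2].

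The vanishing of the $K_L$ term for symmetric wave functions corresponds to the cancellation found by Cheng and Chua [9]. Their conclusion that $c_1+c_2$ remains agrees with Eq. (3.16), but it requires $\Phi_A=0$. Lattice QCD finds $\varphi_{10}^N\ne0$, with an error of about 10% [24]. Moreover, $\varphi_{10}^N/f_N$ decreases only as $\alpha_s^{20/(9\beta_0)}$, with $\beta_0=11-\frac23n_f$ [20]. This is slower than one extra power of $\alpha_s$. The term in $c_1-c_2$ is therefore the leading one.

Equations (34) and (35) of [8] set all the topological tree amplitudes equal and proportional to $c_1+c_2$. In the notation of that paper, we find instead

$$
T_{3\mathcal B\bar{\mathcal B}}=T_{4\mathcal B\bar{\mathcal B}}=T_{2\mathcal B\bar{\mathcal D}}=T_{1\mathcal D\bar{\mathcal B}}=T_{2\mathcal D\bar{\mathcal B}}=T_{\mathcal D\bar{\mathcal D}}=0 \tag{3.23}
$$

at order $\alpha_s$. The three remaining tree amplitudes are proportional to $c_1-c_2$. The relations of [8] may still serve as a model, but they are not the leading term of the heavy-quark expansion.

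## IV. CHARMLESS THREE-BODY BARYONIC DECAYS

Three-body decays are known to favor a baryon pair of low invariant mass [4,25]. Section III.A fixes the power of this enhancement relative to two-body decays.

Consider $\bar B\to\mathcal B_1\bar{\mathcal B}_2M$ with the pair mass in a fixed window above threshold. The pair then forms one collinear system of zero baryon number. When its flavor allows, it couples to a quark–antiquark operator just as a meson or a collinear meson pair does [26]. Its formation needs no hard gluon, and the amplitude scales as $m^{1/2}$ at order $\alpha_s^0$.

The internal phase space of the pair is independent of $m$. Comparison with Eq. (3.3) gives, up to logarithms and weak couplings,

$$
\frac{\Gamma(\bar B\to\mathcal B_1\bar{\mathcal B}_2)}{\Gamma(\bar B\to\mathcal B_1\bar{\mathcal B}_2M)_{\rm threshold}}\sim\alpha_s^2\left(\frac{\Lambda}{m_b}\right)^4 . \tag{4.1}
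$$

For such channels, the three-body mode dominates in the heavy-quark limit whatever the couplings of the $\Lambda_b$ and $\Sigma_b$ poles.

## V. DISCUSSIONS AND CONCLUSIONS

Our conclusions are as follows.

1. At leading power and order $\alpha_s$, two-body charmless baryonic decays are given by Eq. (3.9), with the kernels (3.6) and (3.7).
2. The leading tree amplitude is proportional to $c_1-c_2$ and to the antisymmetric part of the baryon distribution amplitude. It obeys the $\Delta I=1/2$ rule and does not contribute to $B^-\to\Delta^0\bar p$.
3. The combination $c_1+c_2$ starts at order $\alpha_s^2$. Its spectator contribution is finite and, for asymptotic wave functions, is about 1% of the observed $p\bar p$ amplitude.
4. Spectator scattering through $(V-A)(V+A)$ operators diverges at leading power, so the mesonic factorization formula does not carry over to baryons.
5. The lowest-order amplitude cannot account for either measured rate.

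The last point limits the use of these results. We have obtained the heavy-quark limit, but not a prediction of the physical branching ratios. Power corrections or higher orders must exceed the leading term several times over. Equations (3.14), (3.15) and (3.23) can therefore be violated substantially at the physical $b$ mass. The same caution applies to any prediction justified by that limit alone.

Three further limitations should be noted. (i) The order-$\alpha_s^2$ amplitude also contains one-loop corrections to $K_{L,R}$, penguin contractions and the soft-pair term, which we have not calculated. (ii) The scale of $\alpha_s$ is not fixed at lowest order, and Eq. (3.20) has its own radiative and power corrections. (iii) The numbers keep only the first moments of the distribution amplitudes. This last approximation does not affect the kernels or the flavor relations.

## APPENDIX A: BARYON WAVE FUNCTIONS

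Let $B_a^{\ b}$ be the usual octet matrix. In the SU(3) limit,

$$
\Phi_{ab;c}=\Phi_S\left(B_a^{\ d}\epsilon_{cbd}+B_b^{\ d}\epsilon_{cad}\right)+\Phi_A\,\epsilon_{abd}B_c^{\ d}.
$$

The components we need are

$$
\begin{aligned}
p:&\quad \Phi_{ud;u}=\Phi_S+\Phi_A,\qquad \Phi_{uu;d}=-2\Phi_S,\\
\Lambda:&\quad \Phi_{su;d}=-\Phi_{sd;u}=(3\Phi_S+\Phi_A)/\sqrt6,\qquad \Phi_{du;s}=2\Phi_A/\sqrt6,\\
\Sigma^0:&\quad \Phi_{su;d}=\Phi_{sd;u}=(\Phi_S-\Phi_A)/\sqrt2,\qquad \Phi_{du;s}=-\sqrt2\,\Phi_S .
\end{aligned} \tag{A1}
$$

Exchanging the first two indices reverses the sign of $\Phi_A$. We fix the phases of $n$, $\Sigma^+$ and $\Sigma^-$ by relabeling the proton flavors $(u,d)$ as $(d,u)$, $(u,s)$ and $(d,s)$. For a decuplet baryon, $\Phi$ is $\Phi_D$ times the normalized symmetric flavor tensor. The form factor has the same decomposition, with coefficients $\zeta_S$, $\zeta_A$ and $\zeta_D$. Contracting these tensors as in Eq. (3.9) gives Table I.

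To first order in the conformal expansion [24],

$$
\Phi_S=120x_1x_2x_3\left[f+7\varphi_{11}(x_1+x_2-2x_3)\right],\qquad
\Phi_A=120x_1x_2x_3\cdot21\varphi_{10}(x_1-x_2). \tag{A2}
$$

At 2 GeV and in units of $10^{-3}\ {\rm GeV}^2$, Ref. [24] gives $(f,\varphi_{11},\varphi_{10})=(3.54,\,0.118,\,0.182)$ for the nucleon and $(4.87,\,0.243,\,0.610)$ for the $\Lambda$.

The combinations $\Phi_S-\Phi_A$ for the nucleon and $3\Phi_S+\Phi_A$ for the $\Lambda$ are nonnegative. To see this, note that their linear factors are positive at the three corners of the integration region. Elementary integration gives

$$
\int[dx]\,\Phi_AK_L=\frac{70\varphi_{10}}{\bar y},\qquad
\int[dx]\,\frac{\Phi_S}{\bar x_1x_2}=10f,\qquad
\int[dx]\,\frac{\Phi_A}{\bar x_1x_2}=70\varphi_{10}. \tag{A3}
$$

## APPENDIX B: SPECTATOR DIAGRAMS

Equality of the two hadron helicities again forces the assignment of Sec. III.B, with negative helicity for the outgoing spectator. The gluon joining the spectator therefore has polarization $e$ and momentum $y_1Q$, and the $b$ spinor is $u_+$.

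When this gluon is emitted from an external antiquark, the pole part of the propagator belongs to the effective-theory matrix elements. Only the instantaneous part enters the hard kernel, and this is what Eq. (3.5) gives. Operators with a transverse derivative in place of the gluon do not contribute at tree level, since the derivative then supplies only a momentum of order $\Lambda$.

Color factors are expectation values in the singlet of $3\otimes3\otimes3$, with the spectator matrix $T_1^a$ placed at the far right. They follow from $T_i^2=\frac43$ and $T_i\cdot T_j=\frac12\Pi_{ij}-\frac16$, where the permutation $\Pi_{ij}$ equals $-1$ on the singlet. The coefficient $C'$ inserts $\Pi_{12}$ at the weak vertex for type $L$, and $\Pi_{13}$ for type $R$.

Table III lists all nonzero diagrams in which both gluons attach to legs of the weak vertex. The common factor is $4g^3/(9x_3y_3)$ for type $L$ and $4g^3/(9x_2y_2)$ for type $R$.

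**Table III.** Spectator diagrams.

| Type | Spectator gluon on | Pair gluon on | Spinor factor | $9\times$ color factor |
|---|---|---|---|---|
| $L$ | $\bar2$ | 1 | $-1/(\bar x_2\bar y_3)$ | $4C_-$ |
| $L$ | $\bar2$ | 2 | $1/(\bar x_1\bar y_3)$ | $4C_-$ |
| $L$ | 1 | $\bar2$ | $-1/(x_1\bar y_1)$ | $-8C-4C'$ |
| $L$ | 2 | $\bar2$ | $1/(x_2\bar y_1)$ | $4C+8C'$ |
| $L$ | 1 | $b$ | $-x_3/[x_1\Delta(x_3,y_3)]$ | $C-4C'$ |
| $L$ | 2 | $b$ | $x_3/[x_2\Delta(x_3,y_3)]$ | $4C-C'$ |
| $R$ | 1 | 1 | $-1/(x_1\bar y_3)$ | $C-4C'$ |
| $R$ | 3 | 3 | $-1/(\bar x_1\bar y_3)$ | $4C+8C'$ |
| $R$ | $\bar3$ | $\bar3$ | $-1/(x_2\bar y_1)$ | $4C_-$ |
| $R$ | $b$ | $b$ | $1/\Delta'$ | $-8C_-$ |
| $R$ | 1 | $\bar3$ | $-1/(x_1\bar y_1)$ | $-8C-4C'$ |

The spectator gluon can also attach to the created pair or to its gluon. For type $L$ these diagrams vanish, because $[P|\not e=\not e|Q\rangle=0$ and $e^2=e\cdot P=e\cdot Q=0$. The first six rows thus give Eq. (3.12).

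For type $R$, emission from quark 2, from $\bar2$ and from the three-gluon vertex adds up to the current

$$
\begin{aligned}
J^c&=g\left\{\frac{2Q}{x_2}T^aT^c-\frac{2P}{\bar y_3}T^cT^a+\frac{x_2P+(y_2-y_1)Q}{x_2y_2}[T^c,T^a]\right\}
=g\,G^{ac}\,\frac{\ell-2x_2P}{x_2\bar y_3},\\
G^{ac}&=\{T^a,T^c\}+\frac{y_1}{y_2}[T^a,T^c],
\end{aligned} \tag{B1}
$$

where $\ell=x_2P+\bar y_3Q$ is its momentum and the matrices act on line 2. The current satisfies $\ell\cdot J=0$, which checks the relative sign of the three diagrams.

The term proportional to $\ell$ cancels among the four legs of the weak vertex by color conservation. The remaining field is $-2g^2G^{ac}P/(x_2\bar y_3^2)$. It couples only to $\bar3$ and to $b$, with spinor factors $-1/x_2$ and $-y_3/\Delta'$. The respective color factors are

$$
\langle G_2^{ac}T_3^cT_1^a\rangle=\frac89,\qquad
\langle G_2^{ac}T_1^cT_1^a\rangle=-\frac19-\frac{y_1}{y_2},
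$$

each multiplied by $C_-$. These give the second line of Eq. (3.13). For either type, the hard amplitude is $4g^3H/9$.

Finally, the spectator line supplies $-2g/(y_1\omega)$, where $\omega$ is the light-cone momentum of the spectator. The $B$ projector supplies $f_B\phi_B^+(\omega)/12$. The two baryon projectors give $6/24^2$, and the chiral projectors give 4. The product of the constants has magnitude $g^4/324=4\pi^2\alpha_s^2/81$, which completes Eq. (3.11). Applied to $B\to\pi\pi$, the same rules reproduce the known spectator coefficient $\pi\alpha_sC_F/N_c^2$ [13].
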